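\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\linm}{\leq_{\mathrm{im}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\excl}{Excl}
\DeclareMathOperator{\free}{Free}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\pop}{pop}

\title{Induced minors, well-quasi-ordering\\ and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Błasiok, Kamiński, Raymond and Trunck determined the graphs $H$ for which the $H$-induced minor-free graphs are well-quasi-ordered by induced minors. They asked what happens when several graphs are forbidden.

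We prove that this question is undecidable inside one fixed class $\U$, which is defined by finitely many forbidden induced subgraphs. That is, no algorithm decides, given a finite set $\F$ of graphs, whether the graphs of $\U$ with no induced minor in $\F$ are well-quasi-ordered by induced minors. We also prove that it is undecidable whether a class given by finitely many forbidden induced subgraphs is well-quasi-ordered by induced minors. Both results come from a decomposition theorem and a family of infinite antichains that encode periodic orbits of Turing machines.
\end{abstract}

\section{Introduction}

A quasi-order is a \emph{well-quasi-order} (\emph{wqo}) if every infinite sequence of its elements has a term that lies below a later one. Graphs are wqo by minors~\cite{RS}, but not by subgraphs, induced subgraphs, contractions or induced minors. For these relations, one would like to recognize the wqo classes from the substructures that they exclude.

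This has been achieved when a single graph is excluded: by Damaschke for induced subgraphs~\cite{Dam}, by Ding for subgraphs~\cite{Ding92}, and by Kamiński, Raymond and Trunck for contractions~\cite{KRT}. For the induced minor relation $\linm$, Błasiok, Kamiński, Raymond and Trunck~\cite{BKRT} extended a theorem of Thomas~\cite{Thomas}. They showed that excluding $H$ gives a wqo exactly when $H$ is an induced minor of the gem, or of $K_4$ with an extra vertex of degree two. Their paper ends with the question of excluding several graphs. Some cases are known~\cite{Ding98,Lew}, but the case of two graphs is already listed as open in~\cite[Open Problem~6.20]{DJP}.

Cherlin~\cite{Cherlin} proposed to read such classification questions as decision problems: is there an algorithm that takes a finite list of excluded structures and tells whether the resulting class is wqo? For subgraphs, such an algorithm follows from~\cite{Ding92}. For induced subgraphs, Dumas and Lopez~\cite{DL} recently gave an algorithm for the labeled version of the problem on finitely presented classes of bounded clique-width. Duron, Mählmann and Toruńczyk~\cite{DMT} then showed that every labeled-wqo hereditary class has bounded clique-width.

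The closest negative results concern other properties. Matoušek, Nešetřil and Thomas~\cite{MNT} used infinitely many excluded induced minors to build a class with undecidable membership. Braunfeld~\cite{Braun} proved that the joint embedding property is undecidable for finitely defined hereditary classes. In this paper we show that well-quasi-ordering by induced minors is itself undecidable for finitely defined classes of graphs.

\section{Induced minors and undecidability}

For a set $\F$ of graphs, $\excl(\F)$ is the class of graphs with no induced minor in $\F$, and $\free(\F)$ is the class of graphs with no induced subgraph in $\F$. We prove the following two theorems.

\begin{theorem}[Undecidability Theorem]\label{t:main}
There is a finite set $\F_0$ of graphs such that the following problem is undecidable: given a finite set $\F$ of graphs, is $\free(\F_0)\cap\excl(\F)$ wqo by~$\linm$?
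\end{theorem}

\begin{theorem}\label{t:her}
It is undecidable whether $\free(\F)$ is wqo by $\linm$, given a finite set $\F$ of graphs. Moreover, the finite sets $\F$ for which it is wqo are not recursively enumerable.
\end{theorem}

By the last sentence, no effective list of sufficient conditions covers all the wqo classes. Our proof needs the fixed set $\F_0$. We do not settle the case $\F_0=\emptyset$, which is the literal setting of the question in~\cite{BKRT}; see Section~\ref{s:end}.

We reduce from the problem of deciding whether an automaton $M$ with two infinite stacks has a periodic run. We construct a class $\U=\free(\F_0)$ once and for all, and we compute a finite set $\F_M$ from each automaton $M$.

\paragraph{Classes that are not wqo.}
A graph of $\U$ can spell out a sequence of moves along a path. Equalities between stack contents are recorded by the edges between two cliques. If the run is periodic, the path can be closed into arbitrarily long cycles.

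\begin{theorem}\label{t:anti}
If $M$ has a periodic run, then $\U\cap\excl(\F_M)$ contains an infinite antichain for $\linm$.
\end{theorem}

\paragraph{Classes that are wqo.}
An automaton with no periodic run may still have arbitrarily long runs. Such runs use many different stack contents, and these produce two large cliques joined by a matching, which we call a prism. Graphs without a large prism have a simple structure (flips are defined in Section~\ref{s:prelim}).

\begin{theorem}[Decomposition]\label{t:dec}
Suppose that $M$ has no periodic run. For every $m$ there is a $k$ such that every graph of $\U\cap\free(\F_M)$ with no induced $m$-prism is a $k$-flip of a graph with no path on $k$ vertices.
\end{theorem}

On the other hand, contractions inside a large prism can create any pattern of edges between two cliques. Together, these two facts give the converse of Theorem~\ref{t:anti}.

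\begin{theorem}\label{t:wqo}
If $M$ has no periodic run, then $\U\cap\free(\F_M)$ is wqo by~$\linm$.
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{s:prelim} contains definitions and the results that we quote. We construct $\U$ and $\F_M$ in Section~\ref{s:classes}, and the antichains in Section~\ref{s:anti}. Section~\ref{s:main} deduces Theorems~\ref{t:main} and~\ref{t:her} from Theorems~\ref{t:anti} and~\ref{t:wqo}. Theorems~\ref{t:dec} and~\ref{t:wqo} are proved in Section~\ref{s:wqo}. Section~\ref{s:end} discusses what remains open.

\section{Preliminaries}\label{s:prelim}

\subsection{Graphs and classes}

Graphs are finite and simple. Paths need not be induced unless we say so. A \emph{model} of $H$ in $G$ assigns to the vertices $v$ of $H$ pairwise disjoint, nonempty, connected \emph{branch sets} $\mu(v)\subseteq V(G)$, so that $G$ has an edge between $\mu(u)$ and $\mu(v)$ iff $uv\in E(H)$. We write $H\linm G$ if such a model exists.

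The \emph{$m$-prism} consists of two disjoint cliques $\{x_1,\dots,x_m\}$ and $\{y_1,\dots,y_m\}$ together with the edges $x_iy_i$, called \emph{rungs}.

\paragraph{Twins.}
Two vertices are \emph{twins} if they have the same open neighborhood. Given a graph $K$, we say that $G$ is a \emph{$K$-graph} if there is a map $\kappa\colon V(G)\to V(K)$ such that $uv\in E(G)$ iff $\kappa(u)\kappa(v)\in E(K)$. A $K$-graph has at most $|V(K)|$ twin classes. The next lemma is a weak form of a result of Feder and Hell~\cite{FH}.

\begin{lemma}\label{l:small}
A graph that is not a $K$-graph has an induced subgraph on at most $2|V(K)|+1$ vertices that is not a $K$-graph.
\end{lemma}

\begin{proof}
Let $h=|V(K)|$. If there are at most $h$ twin classes, keep one vertex from each. Otherwise keep $h+1$ vertices from different twin classes, and at most $h$ further vertices that distinguish them from one another.
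\end{proof}

\paragraph{Flips.}
Let $G$ and $R$ be graphs on the same vertex set. We call $G$ a \emph{$k$-flip} of $R$ if this set has a partition into at most $k$ parts such that whether $G$ and $R$ disagree on a pair $uv$ depends only on the parts containing $u$ and $v$.

\begin{proposition}[Ding~\cite{Ding92}]\label{p:ding}
For every $k$, the graphs that have no path on $k$ vertices and whose vertices are labeled from a fixed finite set are wqo by the label-preserving induced subgraph relation.
\end{proposition}

\begin{corollary}\label{c:flip}
The same holds for labeled $k$-flips of graphs with no path on $k$ vertices.
\end{corollary}

\begin{proof}
Add to the label of each vertex the index of its part, and pass to a subsequence in which the same pairs of parts are flipped.
\end{proof}

\subsection{Automata and periodic runs}

There are eight \emph{operations}: $\push_i(\varepsilon)$ and $\pop_i(\varepsilon)$, for $i\in\{1,2\}$ and $\varepsilon\in\{0,1\}$. An \emph{automaton} $M$ is a finite loopless digraph, possibly with parallel arcs, in which every arc $e$ carries an operation $\op(e)$.

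A \emph{configuration} consists of a vertex of $M$ and two infinite binary words $w_1,w_2$, the \emph{stacks}. A \emph{move} follows an arc and applies its operation. The operation $\push_i(\varepsilon)$ replaces $w_i$ by $\varepsilon w_i$. The operation $\pop_i(\varepsilon)$ is allowed only if $w_i$ starts with $\varepsilon$, and it removes that letter. A \emph{periodic run} is a nonempty finite sequence of moves that ends in the configuration where it began.

In a Turing machine \emph{with moving tape}, a configuration is a state together with an arbitrary bi-infinite tape. The head stays at position $0$ and the tape is shifted. An orbit is \emph{periodic} if it returns to its first configuration after a positive number of steps.

\begin{proposition}[Kari and Ollinger~\cite{KO}]\label{p:ko}
It is undecidable whether a given Turing machine with moving tape has a periodic orbit.
\end{proposition}

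\begin{corollary}\label{c:ko}
It is undecidable whether a given automaton has a periodic run.
\end{corollary}

\begin{proof}
We use the usual simulation. Fix $\ell\geq1$, a surjection from $\{0,1\}^\ell$ onto the tape alphabet, and a preferred code for each symbol. The first stack holds the tape to the left of the head, and the second holds the rest.

A step of the machine pops one or two codes and pushes as many preferred codes. For each state and each choice of the popped codes for which a step is defined, add a path of arcs that performs this step and leads to the next state. These paths are internally disjoint, so every closed walk passes through a state of the machine. A periodic run therefore decodes to a periodic orbit. Conversely, a periodic orbit written with preferred codes is a periodic run.
\end{proof}

We shall describe runs by giving names to the contents of the stacks. A \emph{formal move} is a triple $(x,o,x')$, where $x=(x_1,x_2)$ and $x'=(x'_1,x'_2)$ are pairs of arbitrary objects and $o$ is an operation. It \emph{asserts} $(x'_i,\varepsilon,x_i)$ if $o=\push_i(\varepsilon)$, and it asserts $(x_i,\varepsilon,x'_i)$ if $o=\pop_i(\varepsilon)$. A family of formal moves is \emph{coherent} if
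\begin{itemize}
\item $x_{3-i}=x'_{3-i}$ for every member whose operation acts on stack $i$; and
\item any two asserted triples with the same first entry are equal.
\end{itemize}
Coherence can be checked on two members at a time. Actual moves, with the stacks as their own names, form a coherent family.

\begin{lemma}\label{l:names}
An automaton $M$ has a periodic run iff there are a finite set $Y$, a walk $e_1,\dots,e_p$ in $M$ with $p\geq |V(M)|\cdot|Y|^2$, and pairs $x^0,\dots,x^p\in Y^2$ such that the formal moves $(x^{j-1},\op(e_j),x^j)$ form a coherent family.
\end{lemma}

\begin{proof}
A periodic run that is repeated often enough gives such data.

Conversely, define an infinite word $\omega(y)$ for each $y\in Y$, letter by letter, as follows. If $(y,\varepsilon,y')$ is asserted, let $\omega(y)=\varepsilon\,\omega(y')$. If no asserted triple starts with $y$, let $\omega(y)=000\cdots$. By coherence this is well defined, and replacing every name $y$ by $\omega(y)$ turns the formal moves into $p$ consecutive moves. Two of the $p+1$ configurations coincide.
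\end{proof}

\section{\texorpdfstring{The class $\U$ and the sets $\F_M$}{The class U and the sets F(M)}}\label{s:classes}

\subsection{Layouts}

Fix an integer $r$ and eight pairwise non-isomorphic graphs $\Pi_o$ on $\{1,\dots,r\}$, one for each operation $o$, such that in each of them:
\begin{itemize}
\item the graph is connected and has no nontrivial automorphism;
\item every edge lies in a triangle;
\item no neighborhood of a vertex is contained in that of another; and
\item the vertices $1$ and $r$ are not adjacent.
\end{itemize}
Almost all graphs have the first three properties (see~\cite{ERe} for automorphisms), and the fourth is a matter of numbering. So this choice is possible for large~$r$.

\paragraph{Roles.}
Let $Z$ be a directed cycle of length $\lambda=20+8r$. Its vertices are called \emph{roles}. The following roles are marked, in this cyclic order:
\[
a_1,\ b_1,\ a_2,\ b_2,\quad t_1,\ c_1,\ t'_1,\quad \dots,\quad t_r,\ c_r,\ t'_r .
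\]
The distance to the next marked role is $5$ from each $a_i$ and $b_i$, it is $1$ from each $t_j$ and $c_j$, and it is $6$ from each $t'_j$.

There are three \emph{kinds} of roles. The $c_j$ are \emph{control} roles, the other marked roles are \emph{valued}, and the unmarked roles are \emph{plain}. The valued roles $t_j$ and $t'_j$ are also called \emph{terminal}.

Deleting the control roles from $Z$ leaves disjoint paths. We color them properly with two \emph{sides} $A$ and $B$, so that all terminal roles and $a_1,a_2$ are on side $A$, and $b_1,b_2$ are on side $B$.

The only rotation or reflection of $Z$ that preserves kinds is the identity. Indeed, $a_1,b_1,a_2,b_2$ are the valued roles with no control neighbor. The stretch from $t'_r$ to $a_1$ is the only stretch of length $6$ between consecutive marked roles that ends at one of them, so it is fixed pointwise.

\paragraph{Layouts.}
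A \emph{layout} of a graph gives a role to every vertex, and hence a kind and, except for control vertices, a side. Vertices that have a side are \emph{side vertices}. The layout also gives a \emph{value} to every valued vertex, and specifies a set of ordered pairs of vertices called \emph{links}. It must satisfy (L1)--(L6) below.

\begin{enumerate}[(L1)]
\item If $(u,v)$ is a link, then the role of $v$ is the successor of the role of $u$. At most one link leaves each vertex and at most one enters it.
\item Terminal vertices have value $0$. A vertex of role $a_i$ or $b_i$ has a value of the form $(i,x)$, where $x$ is arbitrary.
\item Vertices on the same side are adjacent. Two vertices on opposite sides are non-adjacent iff they are linked, or they are both valued and have different values.
\item A control vertex and a side vertex are adjacent iff they are linked. No $r+1$ control vertices form a clique.
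\end{enumerate}

By (L1), every path made of links is directed. A \emph{step} is a path $s$ of links that has $\lambda$ vertices and starts at role $a_1$. We write $s(\rho)$ for its vertex of role $\rho$. A step $s'$ \emph{follows} $s$ if there is a link from the last vertex of $s$ to the first vertex of $s'$.

\begin{enumerate}[(L1)]
\setcounter{enumi}{4}
\item In every step $s$, the vertices $s(a_i)$ and $s(b_i)$ have the same value $s_i$, for $i=1,2$. Moreover, for some operation $o$, the map $j\mapsto s(c_j)$ is an isomorphism from $\Pi_o$ onto an induced subgraph. We set $\val(s)=(s_1,s_2)$ and $\op(s)=o$.
\item If $s'$ follows $s$, then $s(c_r)$ is adjacent to $s'(c_1)$. The formal moves $(\val(s),\op(s),\val(s'))$, taken over all such pairs, form a coherent family.
\end{enumerate}

A layout restricts to a layout of every induced subgraph. No link joins two valued vertices. A control vertex has at most two side neighbors, and they are terminal. A side vertex has at most one control neighbor.

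Given a layout, let $\Gamma$ be the complement of the subgraph induced by the side vertices. Every edge of $\Gamma$ is either a link or a \emph{value edge}, that is, an edge between two valued vertices. Plain vertices have degree at most two in~$\Gamma$.

\begin{lemma}\label{l:value}
Every layout has the following properties.
\begin{enumerate}[(i)]
\item No three value edges form an induced matching of $\Gamma$.
\item Call a value edge \emph{thin} if one of its ends has degree at most two in $\Gamma$. A matching has at most $12$ thin edges. Hence a path has at most $24$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u_1v_1,u_2v_2,u_3v_3$ is an induced matching of value edges, with the $u_i$ on side $A$. Then $u_i$ and $v_j$ have the same value whenever $i\neq j$. So $u_1,v_2,u_3,v_1$ all have the same value, although $u_1v_1$ is a value edge. This proves (i).

Among $13$ disjoint thin edges there are seven, $u_1v_1,\dots,u_7v_7$, such that the $v_i$ are on the same side and have degree at most two in $\Gamma$. Join $i$ to $j\neq i$ if $v_iu_j\in E(\Gamma)$. Every subgraph of this auxiliary graph has at most as many edges as vertices. It is therefore $3$-colorable and has an independent set of size three, contrary to (i). Finally, the edge set of a path is the union of two matchings.
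\end{proof}

\subsection{\texorpdfstring{The class $\U$}{The class U}}

Let $L=100\lambda$ and $N=20(L+1)$. A set $C\subseteq V(G)$ is \emph{admissible} if, for every set $W$ of at most $N$ vertices, $G[W]$ has a layout whose set of control vertices is $C\cap W$. We define $\U$ as the class of graphs that have an admissible set. It contains every graph that has a layout.

The next proof uses the sunflower lemma~\cite{ERa}: every sufficiently large family of sets of bounded size contains any prescribed number of sets whose pairwise intersections are all equal. Kézdy, Snevily and Wang~\cite{KSW} used this lemma for a similar purpose.

\begin{lemma}\label{l:finite}
There is a finite set $\F_0$ such that $\U=\free(\F_0)$.
\end{lemma}

\begin{proof}
The class $\U$ is closed under induced subgraphs, so we must bound the order of its minimal non-members.

Let $C$ and $C'$ be admissible in the same graph. Any $2r+1$ vertices outside $C'$ are covered by two cliques, and so they contain a clique of size $r+1$. Since $C$ contains no such clique, $|C\setminus C'|\leq 2r$. Hence $|C\mathbin{\triangle}C'|\leq4r$.

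Let $G$ be a minimal non-member, and let $C_v$ be admissible in $G-v$ for each vertex $v$. Fix a vertex $v_0$ and set $\Delta_v=(C_v\mathbin{\triangle}C_{v_0})\cup\{v\}$. Comparing $C_v$ and $C_{v_0}$ in $G-\{v,v_0\}$ gives $|\Delta_v|\leq4r+2$. As $v\in\Delta_v$, each set arises from at most $4r+2$ vertices.

Suppose that $G$ is very large. Then there are $N+4r+3$ distinct sets $\Delta_v$ whose pairwise intersections all equal one set $Y$. At least $N+1$ of them satisfy $v\notin Y$. For each of these, the set $C=C_{v_0}\mathbin{\triangle}Y$ agrees with $C_v$ outside $\Delta_v\setminus Y$, and $v\in\Delta_v\setminus Y$. Every set of at most $N$ vertices avoids one of these $N+1$ disjoint sets $\Delta_v\setminus Y$. So $C$ is admissible in $G$, a contradiction.
\end{proof}

\subsection{The graphs excluded by an automaton}\label{s:FM}

Let $M$ be an automaton. We define a graph $K$ as follows. For each arc $e$ of $M$, take a copy of $\Pi_{\op(e)}$ with vertices $(e,1),\dots,(e,r)$, called a \emph{block}. Add an edge between $(e,r)$ and $(e',1)$ whenever the arc $e'$ starts where $e$ ends.

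Since $M$ has no loop, the added edges join different blocks. None of them lies in a triangle, and a vertex has at most one neighbor in each block other than its own. The choice of the graphs $\Pi_o$ now gives two properties.

\begin{enumerate}[(K1)]
\item Every isomorphism from $\Pi_o$ onto an induced subgraph of $K$ has the form $j\mapsto(e,j)$, for an arc $e$ with $\op(e)=o$.
\item For distinct $u,v\in V(K)$, some neighbor of $u$ in its own block is not a neighbor of $v$.
\end{enumerate}

Let $h=|V(K)|$ and $d=r(2+|E(K)|)$. We define $\F_M$ as the set of graphs that
\begin{itemize}
\item have at most $(d+1)(2h+1)$ vertices and no clique of size $r+1$; and
\item cannot be turned into a $K$-graph by deleting at most $d$ vertices.
\end{itemize}
This set is finite up to isomorphism, and it is computable from $M$.

\section{Antichains from periodic runs}\label{s:anti}

In this section we prove Theorem~\ref{t:anti}. Like the antiholes of~\cite{BKRT}, our graphs are flips of long cycles. Flipped paths and cycles are a standard source of antichains for induced subgraphs (see~\cite{DRT}). Here we must also show that contractions cannot shorten the cycle.

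Fix a periodic run of $M$ along the arcs $e_0,\dots,e_{p-1}$. Let $w_1^j,w_2^j$ be the stacks just before $e_j$ is used, with indices taken modulo $p$. For $n\geq1$ we define a graph $G_n$ together with a layout.

The links form a single cycle through all the vertices, made of $np$ steps $s^0,\dots,s^{np-1}$. The vertices $s^j(a_i)$ and $s^j(b_i)$ have value $(i,w_i^j)$, and terminal vertices have value $0$. We set $\kappa(s^j(c_l))=(e_j,l)$, and we make two control vertices adjacent iff their images under $\kappa$ are adjacent in $K$. All other adjacencies are prescribed by (L3) and (L4).

Since $K$ has no clique of size $r+1$, conditions (L1)--(L6) hold. Hence $G_n\in\U$.

\begin{lemma}\label{l:regular}
Let $\mu$ be a model in $G_n$ of a graph with no clique of size $r+1$. Then all but at most $d$ branch sets consist of a single control vertex. Consequently $G_n\in\excl(\F_M)$.
\end{lemma}

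\begin{proof}
The branch sets that meet side $A$ are pairwise adjacent, so there are at most $r$ of them. The same holds for side $B$. It also holds, for each edge $uv$ of $K$, for the branch sets that meet both $\kappa^{-1}(u)$ and $\kappa^{-1}(v)$. Every other branch set is an independent set of control vertices, and hence a single vertex. The second statement follows because the control vertices induce a $K$-graph.
\end{proof}

\begin{lemma}\label{l:rigid}
There is an $n_0$ such that, for all $n\geq n_0$ and all $n'$, if $G_n\linm G_{n'}$ then $n=n'$.
\end{lemma}

\begin{proof}
Let $n$ be large in terms of $M$ and $p$, and let $\mu$ be a model of $G_n$ in $G_{n'}$. We use the letters $\Gamma$ and $\kappa$ in both graphs. We shall show that all branch sets are singletons and that links are mapped to links. The cycle of links of $G_n$ is then mapped onto that of $G_{n'}$, so $n=n'$.

Call a control vertex of $G_n$ \emph{regular} if its branch set is a single control vertex. By Lemma~\ref{l:regular}, all but at most $d$ control vertices are regular. Let $K'$ be the subgraph of $K$ induced by the blocks of $e_0,\dots,e_{p-1}$. A \emph{transversal} is a set of control vertices that $\kappa$ maps bijectively onto $V(K')$. By (K2), $K'$ has no twins. So $\mu$ maps every transversal of regular vertices to a transversal of $G_{n'}$.

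\smallskip
\noindent\textit{First step: branch sets of side vertices.}
As $n$ is large, there are two disjoint transversals of regular vertices. Thus every control vertex of $G_{n'}$ is adjacent to the branch sets of two regular vertices. A side vertex $x$ of $G_n$ has at most one control neighbor, so $\mu(x)$ contains only side vertices. Moreover $x$ has at least two neighbors in $\Gamma$. Hence $\mu(x)$ lies within one side.

Suppose that $\mu(x)$ contains a plain vertex $w$. The only $\Gamma$-neighbors of $w$ are its two neighbors $w^-,w^+$ on the cycle of links. So $x$ has exactly two $\Gamma$-neighbors, and their branch sets are $\{w^-\}$ and $\{w^+\}$. No $4$-cycle of $\Gamma$ passes through $w$, because $w$ belongs to a stretch of at least four consecutive plain vertices. Therefore $\mu(x)=\{w\}$.

Otherwise $\mu(x)$ consists of valued vertices, and we call it \emph{valued}. Its \emph{profile} is its side together with the set of its values. There are at most $\pi=2^{2p+2}$ profiles. Whether two valued branch sets are adjacent depends only on their profiles.

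Call a link of $G_n$ \emph{false} if it joins two side vertices whose branch sets are both valued. By the above, the ends of every other link between side vertices are mapped to two linked singletons.

\smallskip
\noindent\textit{Second step: there are no false links.}
Write each false link as $xy$, where $x$ is plain. Let $xy$ and $x'y'$ be false links such that $\mu(y)$ and $\mu(y')$ have the same profile. Then $y'$ is one of the two $\Gamma$-neighbors of $x$. Hence there are at most $4\pi$ false links.

As $n$ is large, some path of $3p\lambda+2$ links in $G_n$ has no false link and no irregular control vertex. Every side vertex is linked to a side vertex, so the inner vertices of this path have singleton branch sets. By the first step and (L4), their images form a path of $3p\lambda$ links in $G_{n'}$. It follows that
\begin{quote}
($*$) every combination of a side and a value that occurs in $G_{n'}$ is carried by at least three singleton branch sets of side vertices.
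\end{quote}

Suppose that $xy$ is a false link with $x$ plain, and pick $v\in\mu(y)$. The set $\mu(x)$ is not adjacent to $v$. So it is not adjacent to any vertex with the side and value of $v$. By ($*$), $x$ has three $\Gamma$-neighbors, a contradiction. Thus all side vertices have singleton branch sets, and links between them are mapped to links.

\smallskip
\noindent\textit{Third step: all control vertices are regular.}
Suppose that $z$ is an irregular control vertex. It has only two side neighbors, so by ($*$) the set $\mu(z)$ contains no side vertex.

Take a transversal $Y$ of regular vertices, let $y\in Y$ satisfy $\kappa(y)=\kappa(z)$, and write $\mu(y)=\{v\}$. The vertices $y$ and $z$ have the same neighbors in $Y$, and the image of $Y$ is a transversal. Hence, for every $u\in\mu(z)$,
\[
N_{K'}(\kappa(u))\subseteq N_{K'}(\kappa(v)).
\]
By (K2) we get $\kappa(u)=\kappa(v)$. So $\mu(z)$ is independent, and therefore a singleton, a contradiction.

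All branch sets are now singletons. By (L4), the links at control vertices are also mapped to links.
\end{proof}

Lemmas~\ref{l:regular} and~\ref{l:rigid} show that $\{G_n : n\geq n_0\}$ is an infinite antichain in $\U\cap\excl(\F_M)$. This proves Theorem~\ref{t:anti}.

\section{The undecidability theorem}\label{s:main}

We now deduce the main results. We use Theorem~\ref{t:wqo}, which is proved in the next section.

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:her}]
Let $\F_0$ be given by Lemma~\ref{l:finite}. For every automaton $M$ we have
\[
\free(\F_0)\cap\excl(\F_M)\ \subseteq\ \free(\F_0\cup\F_M)\ =\ \U\cap\free(\F_M).
\]
If $M$ has a periodic run, then neither class is wqo, by Theorem~\ref{t:anti}. If it has none, then both are wqo, by Theorem~\ref{t:wqo}. The set $\F_0$ is fixed and $\F_M$ is computable from $M$. So both problems are undecidable, by Corollary~\ref{c:ko}.

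By Lemma~\ref{l:names}, the automata that have a periodic run are recursively enumerable. Hence those that have none are not, which gives the last sentence of Theorem~\ref{t:her}.
\end{proof}

\section{Automata with no periodic run}\label{s:wqo}

The definition of $\U$ only provides layouts of small subgraphs, and these layouts need not agree with one another. We first show that they agree enough for a run of $M$ to be read from any long path of a suitable auxiliary graph. We then treat the graphs that contain large prisms.

\subsection{A decomposition theorem}

Let $G\in\U$ and fix an admissible set $C$. We use the following notation:
\begin{itemize}
\item $S=V(G)\setminus C$, and $\Gamma$ is the complement of $G[S]$;
\item $D$ is the set of vertices of degree at least three in $\Gamma$;
\item $T$ is the set of vertices of $S$ that have a neighbor in $C$;
\item $R$ is the graph on $V(G)$ whose edges are the edges of $\Gamma$ with an end outside $D$, and the edges of $G$ between $C$ and $S$.
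\end{itemize}
By admissibility, $C$ contains no clique of size $r+1$. Also, every vertex of $C$ has at most two neighbors in $S$, and every vertex of $T$ has exactly one neighbor in $C$.

Let $W$ be a set of at most $4(L+1)$ vertices. Add to it three $\Gamma$-neighbors of each vertex of $W\cap D$, and the neighbor in $C$ of each vertex of $W\cap T$. The resulting set has at most $N$ vertices, so it has a layout whose control vertices are those in $C$. We call this a \emph{local layout at $W$}. In a local layout at $W$, the vertices of $W\cap D$ are valued and those of $W\cap T$ are terminal.

\begin{lemma}\label{l:twins}
If $G$ has no induced $m$-prism, then $\Gamma[D]$ has at most $4m+1$ twin classes.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:value}(i), applied in a local layout, $\Gamma[D]$ has no induced matching of three edges. So at most two of its components have an edge, and its induced paths have at most seven vertices. A shortest odd cycle would be small enough to have a layout, so $\Gamma[D]$ is bipartite. Its isolated vertices form one twin class.

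Consider a component with an edge, and let $(U,V)$ be its bipartition. Let $u,u'\in U$ and $v,v'\in V$ be such that $uv$, $u'v$ and $u'v'$ are edges of $G$. Take a local layout at these four vertices together with shortest paths of $\Gamma[D]$ that connect them. In this layout $u,u'$ are on one side and $v,v'$ are on the other. By (L3), all four have the same value, so $uv'\in E(G)$.

The edges of $G$ between $U$ and $V$ therefore form vertex-disjoint complete bipartite graphs. Choosing an edge in each of them gives an induced prism, so there are fewer than $m$ of them. Thus each of $U$ and $V$ splits into at most $m$ twin classes.
\end{proof}

\begin{lemma}\label{l:control}
If $G\in\free(\F_M)$, then there is a set $X\subseteq C$ of at most $d(2h+1)$ vertices such that $G[C\setminus X]$ is a $K$-graph. In particular, the number of twin classes of $G[C]$ is bounded in terms of $M$.
\end{lemma}

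\begin{proof}
Take a maximal family of disjoint subsets of $C$, each of size at most $2h+1$, that do not induce $K$-graphs. The union of $d+1$ of them would induce a member of $\F_M$, so there are at most $d$. By Lemma~\ref{l:small}, their union $X$ is as required. The graph $G[C]$ has at most $|X|+h2^{|X|}$ twin classes.
\end{proof}

\begin{lemma}\label{l:thread}
Let $P$ be a path of $R$ with at least $L$ edges, and consider a local layout at a set that contains $V(P)$. Then every edge of $P$ is a link. Moreover, the roles of the vertices of $P$ are the same in all such layouts.
\end{lemma}

\begin{proof}
Every edge of $P$ is a link or a thin value edge. By Lemma~\ref{l:value}(ii) there are at most $24$ of the latter, so $P$ contains $3\lambda$ consecutive links. The layout therefore has at least three vertices of each of the roles $a_1,b_1,a_2,b_2$.

By (L2), a valued vertex on side $A$ differs in value from all vertices of role $b_1$, or from all vertices of role $b_2$. So it belongs to $D$. The same argument applies to side $B$, using $a_1$ and $a_2$. Every edge of $P$ has an end outside $D$, and hence $P$ has no value edge.

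It follows that the roles along $P$ go around $Z$, in one direction or the other. The kinds do not depend on the layout: the control vertices of $P$ are those in $C$, and the valued ones are those in $D$. Two assignments of roles thus differ by a rotation or reflection of $Z$ that preserves kinds, and this is the identity.
\end{proof}

\begin{lemma}\label{l:short}
Suppose that $M$ has no periodic run, that $G\in\free(\F_M)$, and that $G$ has no induced $m$-prism. Then the length of the paths of $R$ is bounded in terms of $M$ and $m$.
\end{lemma}

\begin{proof}
Let $X$ be given by Lemma~\ref{l:control}, and let $\kappa\colon C\setminus X\to V(K)$ witness that $G[C\setminus X]$ is a $K$-graph. Since $|X|$ is bounded, it suffices to bound the length of a path $P$ of $R-X$. We may assume that $P$ has at least $L$ edges.

Call a subpath of $P$ with $L$ edges a \emph{window}. Lemma~\ref{l:thread} gives roles to the vertices of each window. Consecutive windows receive compatible roles, as a local layout at their union shows. So, after orienting $P$ and ignoring fewer than $\lambda$ vertices at each end, we can divide $P$ into consecutive pieces $s^0,\dots,s^p$, each having $\lambda$ vertices and starting at role $a_1$.

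In a local layout at the union of up to four windows, the pieces inside these windows are steps. Two consecutive pieces inside one window follow each other.

\smallskip
\noindent\textit{The walk.}
By (L5), the map $l\mapsto s^j(c_l)$ embeds some $\Pi_o$ as an induced subgraph of $G[C\setminus X]$. As $\Pi_o$ has no twins, $\kappa$ is injective on the image. By (K1), there is an arc $e_j$ with $\op(e_j)=o$ and $\kappa(s^j(c_l))=(e_j,l)$ for all $l$. By (L6), the vertices $(e_j,r)$ and $(e_{j+1},1)$ are adjacent in $K$. The first and last vertices of a block are not adjacent, so $e_{j+1}$ starts where $e_j$ ends. Thus $e_0,\dots,e_{p-1}$ is a walk in~$M$.

\smallskip
\noindent\textit{The names.}
For $j,j'\in\{0,\dots,p\}$ and $i,i'\in\{1,2\}$, write $(j,i)\approx(j',i')$ if $s^j(a_i)$ and $s^{j'}(b_{i'})$ are adjacent in $G$. Consider a local layout at windows that contain $s^j$ and $s^{j'}$. By (L3) and (L5), we have $(j,i)\approx(j',i')$ iff the values $s^j_i$ and $s^{j'}_{i'}$ are equal in this layout. Using three windows at a time, we see that $\approx$ is an equivalence relation.

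Choose one pair $(j,i)$ in each equivalence class. The corresponding vertices $s^j(a_i)$ and $s^j(b_i)$ induce a prism, so there are fewer than $m$ classes.

Let $x^j_i$ be the class of $(j,i)$, and let $x^j=(x^j_1,x^j_2)$. The formal moves $(x^j,\op(e_j),x^{j+1})$, for $0\leq j<p$, form a coherent family. Indeed, any two of them can be checked using (L6) in a local layout at two windows. As $M$ has no periodic run, Lemma~\ref{l:names} gives $p<|V(M)|\cdot m^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dec}]
Partition $V(G)$ into the twin classes of $G[C]$, the twin classes of $\Gamma[D]$, and the set $S\setminus D$. By Lemmas~\ref{l:twins} and~\ref{l:control}, the number of parts is bounded in terms of $M$ and $m$.

On pairs inside $C$ or inside $D$, the graph $R$ has no edge, and adjacency in $G$ depends only on the parts. On pairs between $C$ and $S$, the graphs $G$ and $R$ agree. On all the remaining pairs they disagree. So $G$ is a flip of $R$ with respect to this partition, and Lemma~\ref{l:short} bounds the paths of $R$.
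\end{proof}

\subsection{From large prisms to well-quasi-ordering}

We keep the notation of the previous subsection.

\begin{lemma}\label{l:cobip}
The set $S$ can be partitioned into two cliques of $G$, one of which contains $T$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ has an induced path with $L$ edges, and take a layout of its vertex set with no control vertex. All value edges of this layout are thin. By Lemma~\ref{l:value}(ii), the path contains $\lambda$ consecutive links. These pass through a control role, a contradiction.

A shortest odd cycle of $\Gamma$ would thus have at most $L+1$ vertices, and it would have a layout with no control vertex. So $\Gamma$ is bipartite.

Two vertices of $T$ in the same component of $\Gamma$ are joined by a path with fewer than $L$ edges. In a local layout at this path, both are on side $A$, so the path has even length. Hence every component can be $2$-colored so that all its vertices in $T$ get the first color.
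\end{proof}

The \emph{control graph} of $G$ is $G[C]$, where each vertex is labeled by its number of neighbors in $S$. The next lemma shows that a large prism can rebuild everything outside the control graph. Courcelle~\cite{Cou} observed a related phenomenon: contractions in graphs of small clique-width can produce graphs of arbitrarily large clique-width.

\begin{lemma}\label{l:prism}
Let $H,G\in\U$ be given with admissible sets. Suppose that the control graph of $H$ is a labeled induced subgraph of the control graph of $G$. If $G$ has an induced $m$-prism with $m\geq |V(H)|+|E(H)|+r+3$, then $H\linm G$.
\end{lemma}

\begin{proof}
We write $C,S,T$ for the sets of $G$, and $C_H,S_H,T_H$ for those of $H$. Let $x_1y_1,\dots,x_my_m$ be the rungs of the prism. A clique of $G$ that meets $C$ has at most $r+2$ vertices, so the prism lies in $S$.

Consider a local layout at any four rungs and at most two vertices of $T$. The ends of the four rungs induce a connected cubic subgraph of $\Gamma$. So they are valued, with the $x_i$ on one side and the $y_i$ on the other. The two ends of a rung have the same value. This value is not $0$, because one of the ends is on side $B$. Hence the prism is disjoint from $T$.

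In the same layout, the chosen vertices of $T$ are adjacent to the ends on side $A$, and are not adjacent to the ends on side $B$. The rungs and the vertices of $T$ were arbitrary. So, after exchanging the letters $x$ and $y$ if necessary, every vertex of $T$ is adjacent to all the $x_i$ and to none of the $y_i$.

Let $\psi\colon C_H\to C$ be the embedding of control graphs. It preserves labels, so there is an injection $\tau\colon T_H\to T$ such that $tc\in E(H)$ iff $\tau(t)\psi(c)\in E(G)$, for all $t\in T_H$ and $c\in C_H$.

By Lemma~\ref{l:cobip}, we can partition $S_H$ into cliques $A_H\supseteq T_H$ and $B_H$. Assign distinct indices from $\{1,\dots,m\}$ to the vertices of $S_H$ and to the edges between $A_H$ and $B_H$. For $v\in S_H$, let $I(v)$ consist of the index of $v$ and the indices of the edges incident with $v$. Define
\[
\mu(v)=
\begin{cases}
\{\psi(v)\} & \text{if } v\in C_H,\\
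\{x_i : i\in I(v)\}\cup\{\tau(v)\} & \text{if } v\in T_H,\\
\{x_i : i\in I(v)\} & \text{if } v\in A_H\setminus T_H,\\
\{y_i : i\in I(v)\} & \text{if } v\in B_H.
\end{cases}
\]
These sets are disjoint nonempty cliques. The branch sets of $A_H$ are pairwise adjacent, and so are those of $B_H$. For $u\in A_H$ and $v\in B_H$, the sets $\mu(u)$ and $\mu(v)$ are adjacent iff $I(u)$ meets $I(v)$, that is, iff $uv\in E(H)$. The prism has no neighbor in $C$, so the adjacencies at $C_H$ are correct by the choice of $\psi$ and $\tau$. Thus $\mu$ is a model of $H$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wqo}]
Consider an infinite sequence in $\U\cap\free(\F_M)$, and fix an admissible set in each term. By Lemma~\ref{l:control}, the control graphs are $k$-flips of edgeless graphs for some fixed $k$, with labels in $\{0,1,2\}$. By Corollary~\ref{c:flip}, there is an infinite subsequence $H_1,H_2,\dots$ whose control graphs form a chain for the labeled induced subgraph relation.

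If the graphs $H_j$ contain arbitrarily large induced prisms, then $H_1\linm H_j$ for some $j>1$, by Lemma~\ref{l:prism}. Otherwise Theorem~\ref{t:dec} and Corollary~\ref{c:flip} give $i<j$ such that $H_i$ is an induced subgraph of $H_j$.
\end{proof}

\section{Concluding remarks}\label{s:end}

We have shown that no algorithm recognizes the finitely defined classes that are wqo by induced minors. This holds even when the forbidden induced subgraphs are fixed and only the forbidden induced minors vary.

It remains open whether the problem is decidable for the classes $\excl(\F)$ themselves. Our construction cannot simply be closed under induced minors. Large prisms contain all complements of bipartite graphs as induced minors, and these include the antichain of even antiholes.

In the opposite direction, the results of~\cite{DL,DMT} suggest looking for an algorithm by first bounding the clique-width of the wqo classes. Dabrowski, Johnson and Paulusma~\cite{DJP} asked whether a class that is closed under induced minors and wqo by them can have unbounded clique-width. The idea of Lemma~\ref{l:prism} shows that it can.

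\begin{proposition}
Let $\mathcal S$ be the class of graphs whose vertex set can be partitioned into a clique $Q$ and an independent set $I$ of vertices of degree at most two. Then $\mathcal S$ is closed under induced minors, has unbounded clique-width, and is wqo by $\linm$.
\end{proposition}

\begin{proof}
Deleting a vertex or contracting an edge inside $Q$ preserves such a partition. Contracting any other edge amounts to deleting its end in $I$.

Subdivide every edge of $K_n$ once, and then complement the subgraph induced by the original vertices. The result is in $\mathcal S$. These subdivisions have unbounded clique-width, and one complementation of an induced subgraph preserves this property (see~\cite{DJP}).

For $G\in\mathcal S$, let $\nu(G)$ be the largest number of vertices of $I$ that have degree two and pairwise disjoint neighborhoods. Let $H\in\mathcal S$ and suppose that $\nu(G)\geq|V(H)|$. Assign a different one of these vertices $i_v$ to each $v\in V(H)$. If $v$ is in the clique of $H$, put one neighbor of $i_v$ into $\mu(v)$. Otherwise let $\mu(v)=\{i_v\}$, and for each neighbor $u$ of $v$ put a different neighbor of $i_v$ into $\mu(u)$. This is a model of $H$ in $G$. So a sequence on which $\nu$ is unbounded has its first term below a later one.

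Now suppose that $\nu$ is bounded on a sequence. If we remove the edges inside $Q$ and then delete at most $2\nu(G)$ suitable vertices, we obtain a forest of stars. So the terms are $2$-flips of graphs with no long path, and Corollary~\ref{c:flip} applies.
\end{proof}

\end{document}
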